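# Stretching and shearing: a short proof of the Hamilton–Harada–Kaveh convergence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamilton, Harada and Kaveh proved that the complex structure of a projective manifold with a suitable toric degeneration can be deformed so that holomorphic sections converge to delta sections on Bohr–Sommerfeld fibres. We give a short, elementary proof of a stronger statement. A radial stretch inside small balls concentrates each section at a point. A Hamiltonian shear then spreads it evenly over the torus through that point. The degeneration is used only to supply action-angle coordinates.

## 1. Introduction

Let $(X,\omega,J)$ be a compact connected Kähler manifold of complex dimension $n\ge1$. Let $(L,h,\nabla)$ be a prequantum bundle, that is, a Hermitian line bundle with a unitary connection of curvature $-2\pi i\omega$. A section $\sigma$ is *$J$-holomorphic* if $\nabla\sigma$ has type $(1,0)$ for $J$. We write $H^0(J)$ for the space of global $J$-holomorphic sections. Integrals over $X$ use the symplectic volume. We put $T^n=\mathbb R^n/\mathbb Z^n$, with Haar probability measure $d\theta$.

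### The theorem of Hamilton, Harada and Kaveh

Let $\pi:\mathcal X\to\mathbb C$ be a toric degeneration of $X$. This is a flat family of irreducible varieties $X_t$, trivial over $\mathbb C^*$, with $X_1=X$ and with $X_0$ a toric variety for $(\mathbb C^*)^n$. The hypotheses of [HHK] are as follows.

- **(a)** $\mathcal X$ is a subvariety of $\mathbb P^N\times\mathbb C$, and $\pi$ is the projection.
- **(b)** The action on $X_0$ extends to $\mathbb P^N$, through an inclusion $\iota$ into the diagonal torus.
- **(c)** The data $(\omega,L,h,\nabla)$ are restricted from a Kähler form $\omega_{\mathbb P}$ on $\mathbb P^N$ and prequantum data on $\mathcal O(1)$.
- **(d)** The form $\omega_{\mathbb P}$ is invariant under the compact torus $T^n$.
- **(e)** $X_0$ is the closure of the orbit $O$ of $[1:\dots:1]$.
- **(f)** The restriction map $H^0(\mathbb P^N,\mathcal O(1))\to H^0(J)$ is onto.
- **(g)** The map $\iota^*$ is onto on character lattices.
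- **(h)** $\dim H^0(J)=|W_0|$, where $W_0\subset\mathbb Z^n$ is the set of weights of the homogeneous coordinates.

The moment map $\mu_0$ of $X_0$ has image $\Delta=\operatorname{conv}W_0$. Harada and Kaveh [HK] pull $\mu_0$ back along the gradient-Hamiltonian flow to obtain an integrable system $\mu:X\to\Delta$. We recall this construction in §4.

**Theorem 1** ([HHK, Theorem 2.3]). *Assume (a)–(h). There is a continuous family $(J_s)_{s\ge0}$ of complex structures on $X$, with $J_0=J$ and each $(X,\omega,J_s)$ Kähler, and there are bases $\{\sigma_s^m\}_{m\in W_0}$ of $H^0(J_s)$, with the following property. For each $m\in W_0$ in the interior $\Delta^\circ$, there are a covariantly constant section $\delta_m$ and a measure $d\theta_m$ on $\mu^{-1}(m)$ such that*

$$\lim_{s\to\infty}\int_X\Big\langle\tau,\frac{\sigma_s^m}{\|\sigma_s^m\|_{L^1}}\Big\rangle=\int_{\mu^{-1}(m)}\langle\tau,\delta_m\rangle\,d\theta_m$$

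*for every smooth section $\tau$ of $L^*$.*

### Previous work

Baier, Florentino, Mourão and Nunes [BFMN] proved such a statement for toric manifolds, and Hamilton and Konno [HaKo] proved it for complete flag manifolds.

The proof in [HHK] builds on both papers. It deforms the complex structure of $\mathbb P^N$ and re-embeds every fibre $X_t$ in the deformed space. It then proves that these embeddings and their lifts to the line bundle behave continuously as $t\to0$. Finally it transfers the convergence from the singular fibre $X_0$ to $X_{t(s)}$, for a non-explicit function $t(s)$.

I know of no other proof of Theorem 1. Later work treats different settings, including nonsingular Lagrangian fibrations [Y, HY], Kähler manifolds with torus symmetry [LW], and other limits on toric manifolds [GMN, WY].

### What is new

An *action-angle chart* consists of an open set $U\subset X$, a diffeomorphism $(x,\theta):U\to D\times T^n$ with $D\subset\mathbb R^n$ open, and a unit section $\delta$ of $L|_U$ satisfying

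$$\nabla\delta=-2\pi i\,(x\cdot d\theta)\,\delta. \tag{1}$$

Taking curvature gives $\omega=\sum dx_a\wedge d\theta_a$. For $m\in D\cap\mathbb Z^n$, the unit section $\delta_m=e^{2\pi i\,m\cdot\theta}\delta$ is covariantly constant along the Lagrangian torus $\Lambda_m=\{x=m\}$.

**Theorem 2.** *Let $(X,\omega,J)$ be any compact connected Kähler manifold with a prequantum bundle and an action-angle chart. Let $m_1,\dots,m_k\in D\cap\mathbb Z^n$ be distinct, with $k\le d=\dim H^0(J)$. Then there are $\omega$-compatible complex structures $J_s$ and bases $\sigma_s^1,\dots,\sigma_s^d$ of $H^0(J_s)$, smooth in $s\ge0$ and with $J_0=J$, such that:*

1. *For $j\le k$ and every continuous section $\tau$ of $L^*$,*
$$\lim_{s\to\infty}\int_X\Big\langle\tau,\frac{\sigma_s^j}{\|\sigma_s^j\|_{L^1}}\Big\rangle=\int_{\Lambda_{m_j}}\langle\tau,\delta_{m_j}\rangle\,d\theta .$$
2. *The Kähler polarizations $T^{0,1}_{J_s}X$ converge to the real polarization $\ker dx\otimes\mathbb C$, uniformly on compact subsets of $U\setminus\bigcup_j\Lambda_{m_j}$.*

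Theorem 1 follows from part 1, with $\delta_m$ of unit length and $d\theta_m$ the Haar probability measure. Hypotheses (f) and (g) are not used, and (h) is used only for counting. Part 2 is an additional conclusion. The proof of Theorem 2 needs only Moser's argument, one convexity inequality, dominated convergence and the Riemann–Lebesgue lemma.

The individual devices have precedents. The stretch in Step 3 is the symplectic-potential deformation of [BFMN], applied to the scalar circle action on a small ball. Potentials with compactly supported second derivative appear in [GMN]. Step 4 is a prequantum analogue of the spreading of wave packets into Lagrangian states [SVT]. The new point is that these two operations, performed on $X$ itself, replace all the analysis on the degeneration.

## 2. Moving complex structures and sections together

A *bundle isotopy* is a smooth family of fibrewise complex-linear diffeomorphisms $\Phi_s$ of $L$, covering diffeomorphisms $\varphi_s$ of $X$, with $\Phi_0=\mathrm{id}$. It need not be unitary. We write

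$$\Phi_s^*\sigma=\Phi_s^{-1}\circ\sigma\circ\varphi_s,\qquad \Phi_s^*J=\varphi_s^*J.$$

Call the isotopy *admissible for $J$* if, for each $s$, the manifold $X$ is covered by local $J$-holomorphic frames $\ell$ such that $\Phi_s^*\ell$ is $\Phi_s^*J$-holomorphic.

**Lemma 3.** *Suppose $J$ is compatible with $\omega$ and $\Phi_s$ is admissible for $J$. Then each $\Phi_s^*J$ is compatible with $\omega$, and $\Phi_s^*:H^0(J)\to H^0(\Phi_s^*J)$ is an isomorphism.*

*Proof.* The structure $J_s=\Phi_s^*J$ is integrable, being a pullback. In the frame $\Phi_s^*\ell$, the connection form $\alpha$ has type $(1,0)$. Hence $d\alpha=-2\pi i\omega$ has no $(0,2)$ part. Since $\omega$ is real, it has type $(1,1)$.

Thus $\omega(\cdot,J_s\cdot)$ is a continuous family of nondegenerate symmetric forms. It is positive at $s=0$, so it is positive for all $s$. The last assertion follows from $\Phi_s^*(f\ell)=(f\circ\varphi_s)\,\Phi_s^*\ell$. ∎

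## 3. Proof of Theorem 2

### Step 1. Choose one point on each torus

A nonzero holomorphic section cannot vanish identically on a Lagrangian submanifold $\Lambda$. Indeed, $TX=T\Lambda\oplus JT\Lambda$ along $\Lambda$. So if a holomorphic function vanishes on $\Lambda$, its first partial derivatives vanish there too. By induction all its derivatives vanish on $\Lambda$, and the identity theorem applies.

Choose points $p_j\in\Lambda_{m_j}$ successively. Since $j-1<d$, some nonzero holomorphic section vanishes at $p_1,\dots,p_{j-1}$. Take $p_j$ to be a point of $\Lambda_{m_j}$ where this section does not vanish. By triangularity,

$$H^0(J)\longrightarrow L_{p_1}\oplus\dots\oplus L_{p_k}\quad\text{is onto.} \tag{2}$$

### Step 2. Make the structure flat near these points

Near each $p_j$ there are centred holomorphic coordinates $w$ and a holomorphic frame $\ell$ with

$$-\log|\ell|^2=|w|^2+u_j,\qquad u_j=O(|w|^3).$$

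To obtain them, absorb the pluriharmonic part of the 2-jet into the frame and make a linear change of coordinates.

Let $\chi$ be a cutoff function equal to $1$ near $0\in\mathbb C^n$, and put

$$u=\sum_j\chi(w/\kappa)\,u_j,\qquad \beta=\frac{i}{4\pi}(\partial u-\bar\partial u).$$

Then $\|u\|_{C^2}=O(\kappa)$. Fix $\kappa$ so small that $\omega_t=\omega+t\,d\beta$ is nondegenerate for $0\le t\le1$. The unitary connection $\nabla^t=\nabla-2\pi it\beta$ has curvature $-2\pi i\omega_t$. For a local holomorphic section $\sigma$, the form

$$\nabla^t(e^{tu/2}\sigma)=e^{tu/2}(\nabla\sigma+t\,\partial u\;\sigma) \tag{3}$$

has type $(1,0)$.

We now apply Moser's argument [M] on the unit circle bundle of $L$. Write the connection form of $\nabla^t$ as $-2\pi i a_t$, so that $a_t=a_0+t\beta$ and $da_t=\omega_t$. Define a circle-invariant vector field $Y_t$ by

$$a_t(Y_t)=0,\qquad \omega_t(Y_t,\cdot)=-\beta.$$

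Its flow $G_t$ is a unitary bundle isotopy. Cartan's formula gives

$$\tfrac{d}{dt}G_t^*a_t=G_t^*\big(\beta+\omega_t(Y_t,\cdot)\big)=0,$$

so $G_t^*\nabla^t=\nabla$. By (3), the formula $M_t^*\sigma=G_t^*(e^{tu/2}\sigma)$ therefore defines an isotopy $M_t$ that is admissible for $J$. It fixes each $p_j$, because $\beta$ vanishes there.

Put $J'=M_1^*J$. Then (2) holds for $J'$. The pulled-back coordinates and frames, which we again call $w$ and $\ell$, satisfy $|\ell|^2=e^{-|w|^2}$ near $p_j$. Since $\ell$ is holomorphic and $\nabla$ is unitary,

$$\nabla\ell=-(\bar w\cdot dw)\,\ell. \tag{4}$$

Fix $c\in(0,1]$ such that (4) holds near pairwise disjoint closed balls $B_j=\{|w|^2\le c\}\subset U$. Multiply each frame by a constant of modulus one so that $\ell(p_j)=\delta_{m_j}(p_j)$. By (2), there is a basis $\sigma^1,\dots,\sigma^d$ of $H^0(J')$ with

$$\sigma^j(p_j)=\ell(p_j),\qquad \sigma^j(p_i)=0\qquad(i,j\le k,\ i\ne j).$$

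### Step 3. Stretch

Choose a smooth convex function $\psi$ on $[0,\infty)$ with $\psi''=2$ on $[0,c/2]$ and $\psi=0$ on $[c,\infty)$. For $s\ge0$, put

$$g(r)=s\,\psi\big((1+s)r\big).$$

On each ball, write $r=|w|^2$ and define $S_s$ by

$$w\longmapsto z=e^{g'(r)}w,\qquad S_s^*\big(f(w)\,\ell\big)=f(z)\,e^{g(r)-rg'(r)}\,\ell .$$

The map $w\mapsto z$ is a diffeomorphism of the ball, because $d|z|/d|w|=e^{g'}(1+2rg'')>0$ and $z=w$ for $r\ge c/(1+s)$. Extended by the identity, $S_s$ is a bundle isotopy. Its support shrinks to $\{p_1,\dots,p_k\}$ as $s\to\infty$.

This isotopy is admissible for $J'$. Indeed, $dz=e^{g'}(dw+g''w\,dr)$. So by (4), the connection form in the frame $S_s^*\ell$ is

$$-rg''\,dr-\bar w\cdot dw=-e^{-g'}\,\bar w\cdot dz,$$

which has type $(1,0)$ in the coordinates $z$.

Now fix $j\le k$, and write $\sigma^j=f\ell$ on a ball $B_i$. There is a constant $C$, independent of $s$, with $|f(z)-f(0)|\le C|z|\le Ce^{g'(r)}$. A convex function lies above its tangent lines, so

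$$\big|S_s^*\sigma^j-f(0)\,e^{g-rg'}\ell\big|\le C\,e^{g(r)+(1-r)g'(r)}\le C\,e^{g(1)}=C. \tag{5}$$

Here $f(0)=1$ if $i=j$, and $f(0)=0$ otherwise. Outside the balls, $S_s^*\sigma^j=\sigma^j$.

To describe the main term, put $b(q)=\psi(q)-q\psi'(q)$ and $A=\psi(0)$. Then

$$g(r)-rg'(r)=s\,b(q),\qquad q=(1+s)r.$$

Since $b'=-q\psi''$, the function $b$ is nonincreasing. It equals $A-q^2$ on $[0,c/2]$ and vanishes for large $q$. In particular $A\ge\gamma:=c^2/4$. The functions $e^{s(b(q)-A)}$ and $e^{-sq^2}$ agree for $q\le c/2$, and both are at most $e^{-\gamma s}$ for $q\ge c/2$. Together with (5), this gives

$$e^{-As}S_s^*\sigma^j=\mathbf 1_{B_j}\,e^{-|w/\varepsilon|^4}\,\ell+O(e^{-\gamma s}),\qquad \varepsilon=\big(s(1+s)^2\big)^{-1/4}, \tag{6}$$

uniformly on $X$. The section has become a bump of width $\varepsilon\sim s^{-3/4}$ at $p_j$. We will use that

$$s\varepsilon\to\infty,\qquad s\varepsilon^2\to0. \tag{7}$$

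### Step 4. Shear

Choose a smooth family of functions $H_s\in C_c^\infty(D)$, with $H_0=0$, such that $H_s=s|x|^2/2$ on any given compact subset of $D$ once $s$ is large. To obtain it, multiply $s|x|^2/2$ by cutoff functions that exhaust $D$. Write $H_s'$ for the gradient.

Define a unitary bundle isotopy $R_s$, equal to the identity outside $U$, by

$$(x,\theta)\longmapsto(x,\theta-H_s'(x)),\qquad R_s^*\delta=e^{2\pi i(x\cdot H_s'-H_s)}\,\delta .$$

By (1), the connection form in the frame $R_s^*\delta$ is $-2\pi i\,x\cdot d(\theta-H_s')$. This is the pullback of the connection form in the frame $\delta$. So $R_s$ preserves $\nabla$, and hence also $\omega$. It follows that $S_s\circ R_s$ is admissible for $J'$.

Set

$$J_s=R_s^*S_s^*J',\qquad \sigma_s^j=\begin{cases}e^{\pi is|m_j|^2-As}\,R_s^*S_s^*\sigma^j,& j\le k,\\[2pt] R_s^*S_s^*\sigma^j,& j>k.\end{cases}$$

By Lemma 3, each $J_s$ is compatible with $\omega$, and the $\sigma_s^j$ form a basis of $H^0(J_s)$ for every $s$.

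This path starts at $J'$. To start at $J$, precede it by the path $M_t^*J$ with the bases $M_t^*(M_1^*)^{-1}\sigma^j$. A reparametrization that is stationary near the junction makes the whole family smooth. This does not affect the limits, so we keep the parameter $s$ used above.

### Proof of part 1

Fix $j\le k$, and write $m=m_j$ and $p=p_j=(m,\theta_0)$. Write the main term of (6) as $F_s\delta_m$, where $F_s$ is a function supported in $B_j$. For large $s$, the definition of $R_s$ gives

$$e^{\pi is|m|^2}R_s^*(F_s\delta_m)=e^{\pi is|x-m|^2}F_s(x,\theta-sx)\,\delta_m .$$

Put $f=\langle\tau,\delta_m\rangle$. Since $R_s$ is unitary and preserves volume, we obtain

$$\|\sigma_s^j\|_{L^1}=\int|F_s|\,dx\,d\theta+O(e^{-\gamma s}),$$

$$\int_X\langle\tau,\sigma_s^j\rangle=\int f(x,\theta+sx)\,e^{\pi is|x-m|^2}F_s(x,\theta)\,dx\,d\theta+O(e^{-\gamma s}).$$

Lift the ball $B_j$ to $\mathbb R^n\times\mathbb R^n$, extend $F_s$ by zero, and substitute $(x,\theta)=p+\varepsilon(y,\eta)$. Because $\ell(p)=\delta_m(p)$, we have pointwise convergence

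$$F_s\big(p+\varepsilon(y,\eta)\big)\longrightarrow\rho(y,\eta):=\exp\big(-|dw_p(y,\eta)|^4\big).$$

On $B_j$, the quantity $|w|$ is comparable to the distance from $p$. So these functions are dominated by $\exp(-c'|(y,\eta)|^4)$ for some $c'>0$. Dominated convergence gives

$$\varepsilon^{-2n}\|\sigma_s^j\|_{L^1}\longrightarrow\int_{\mathbb R^{2n}}\rho>0. \tag{8}$$

After the same substitution, the other factors in the second integral are

$$f(m+\varepsilon y,\ \theta_0+sm+s\varepsilon y+\varepsilon\eta)\;e^{\pi is\varepsilon^2|y|^2}.$$

The function $f$ is bounded and uniformly continuous on $x(B_j)\times T^n$, and $s\varepsilon^2\to0$ by (7). Dominated convergence therefore gives

$$\varepsilon^{-2n}\int_X\langle\tau,\sigma_s^j\rangle=\int_{\mathbb R^{2n}}f(m,\ \theta_0+sm+s\varepsilon y)\,\rho(y,\eta)\,dy\,d\eta+o(1). \tag{9}$$

We claim that the integral on the right of (9) tends to

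$$\int_{T^n}f(m,\theta)\,d\theta\cdot\int_{\mathbb R^{2n}}\rho .$$

This is clear if $f(m,\cdot)$ is constant. If $f(m,\cdot)$ is a nontrivial character of $T^n$, it is the Riemann–Lebesgue lemma, since $s\varepsilon\to\infty$. The general case follows by uniform approximation with trigonometric polynomials. Dividing (9) by (8) proves part 1.

### Proof of part 2

Let $K\subset D\setminus\{m_1,\dots,m_k\}$ be compact. For large $s$, near $K\times T^n$, the map $S_s$ is the identity and $R_s$ covers $(x,\theta)\mapsto(x,\theta-sx)$.

The fibres of $x$ are Lagrangian, so $T^{0,1}_{J'}X$ is transverse to $\ker dx\otimes\mathbb C$. It is therefore given by equations $d\theta=Q\,dx$, where the complex matrix $Q(x,\theta)$ is bounded on $K\times T^n$. Its pullback $T^{0,1}_{J_s}X$ is given by $d\theta-s\,dx=Q(x,\theta-sx)\,dx$, that is,

$$dx=\big(sI+Q(x,\theta-sx)\big)^{-1}d\theta .$$

This matrix is $O(1/s)$, uniformly on $K\times T^n$. ∎

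## 4. Proof of Theorem 1

It suffices to construct an action-angle chart on $U=\mu^{-1}(\Delta^\circ)$ with $x=\mu$.

**The chart on $X_0$.** Use logarithmic coordinates $y+2\pi i\theta$ on the open orbit $O\cong(\mathbb C^*)^n$. Let $Z$ be a homogeneous coordinate, of weight $m_0\in\mathbb Z^n$. The metric on $\mathcal O(1)$ is determined up to a constant by its curvature, so it is $T^n$-invariant by (d). Hence $|Z|^2=e^{-2P(y)}$ on $O$ for a smooth function $P$.

We use the standard description of the toric moment map (see [A, Theorem 2] and [F, §4.2]): $O=\mu_0^{-1}(\Delta^\circ)$, on $O$ we have $\mu_0=m_0+P'(y)$, and $(\mu_0,\theta):O\to\Delta^\circ\times T^n$ is a diffeomorphism. Since

$$\nabla Z=-P'(y)\cdot(dy+2\pi i\,d\theta)\,Z,$$

the unit section $\delta=e^{-2\pi i\,m_0\cdot\theta}Z/|Z|$ satisfies (1) on $O$, with $x=\mu_0$.

**The definition of $\mu$.** Give $\mathbb P^N\times\mathbb C$ the product Kähler form $\Omega$. The gradient-Hamiltonian vector field on the smooth part of $\mathcal X$ is

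$$V=-\frac{\operatorname{grad}\operatorname{Re}\pi}{\|\operatorname{grad}\operatorname{Re}\pi\|^2}.$$

The construction of $\mu$ in [HK, Theorem A, Lemma 2.5, Corollary 3.3] provides the following. The flow of $-V$ is defined on $O$ for $0\le t\le1$. It gives a smooth map $\Psi:[0,1]\times O\to\mathcal X$ with $\Psi_t(O)$ in the smooth part of $X_t$. The map $\Psi_1$ is a diffeomorphism onto $\mu^{-1}(\Delta^\circ)$, and $\mu\circ\Psi_1=\mu_0$.

**The chart on $X$.** We transport $\delta$ along this flow, as in [HaKo, Proposition 4.3]. The field $V$ is orthogonal to the fibres $X_t$, which are complex. So $\Omega(V,v)=0$ for every vector $v$ tangent to a fibre. Such a vector has no $\mathbb C$-component, so also $\omega_{\mathbb P}(V,v)=0$. Thus $(\Psi^*\omega_{\mathbb P})(\partial_t,\cdot)=0$.

Extend $\delta$ to a unit section of $\Psi^*\mathcal O(1)$ by parallel transport in $t$. Its connection form $\alpha$ satisfies

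$$\alpha(\partial_t)=0,\qquad d\alpha(\partial_t,\cdot)=-2\pi i\,(\Psi^*\omega_{\mathbb P})(\partial_t,\cdot)=0 .$$

By Cartan's formula, $\alpha$ is independent of $t$. At $t=1$ we obtain (1) on $\mu^{-1}(\Delta^\circ)$, in the coordinates $(\mu,\theta\circ\Psi_1^{-1})$.

**Conclusion.** Let $m_1,\dots,m_k$ be the points of $W_0\cap\Delta^\circ$. By (h), $k\le|W_0|=\dim H^0(J)$, so Theorem 2 applies. Label $\sigma_s^j$ by $m_j$ for $j\le k$, and label the remaining basis vectors by the remaining points of $W_0$. Part 1 of Theorem 2 is then the assertion of Theorem 1. ∎

## 5. Remarks

**Arbitrary Bohr–Sommerfeld tori.** Theorem 2 applies to any $k\le\dim H^0(J)$ disjoint embedded Lagrangian tori on which $\nabla$ has trivial holonomy. Choose distinct points $m_j\in\mathbb Z^n$. Weinstein's neighbourhood theorem [W] identifies a neighbourhood of the $j$-th torus symplectically with $D_j\times T^n$, where $D_j$ is a small ball about $m_j$. There the connection $\nabla+2\pi i\,x\cdot d\theta$ is flat and has trivial holonomy. A parallel unit section for it satisfies (1), so we may take $D=\bigcup_jD_j$. Thus this kind of convergence requires neither a degeneration nor a global integrable system.

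**Scope.** Our complex structures and bases differ from those constructed in [HHK]. Statements about their particular bases, such as [HHK, Theorem 5.6], are separate from Theorem 1 and are not addressed here. As in Theorem 1, no limit is asserted for boundary points of $\Delta$.
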